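\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZI}{{\mathbb Z}}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\prt}{\mathrm{par}}

\title{Weighing the corners of a building with one chamber missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot that deleting one orbit of chambers from a thick Euclidean building can leave a complex with hyperbolic universal cover.
\end{abstract}

\maketitle

Throughout, $X'$ is a Euclidean building of dimension 2 and $\G'$ is a group acting freely on $X'$ with compact quotient. Delete from $X'$ the orbit of one open chamber, and let $X$ be the universal cover of what remains. Barr\'e and Pichot \cite{BP} discovered that this can destroy every flat.

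\begin{theorem}[{\cite[Theorem 0.1]{BP}}]\label{main}
One can choose $X'$, $\G'$ and the chamber so that $X$ is hyperbolic. Moreover $X'$ can be taken thick of type $\tilde A_2$, with $\G'$ transitive on its vertices.
\end{theorem}

Our proof rests on an inequality between two integers. The complex $X$ is made of lozenges, and we give the four corners of each lozenge the weights $3,3,1,4$. Every cycle in a vertex link then weighs at least 12, whereas a lozenge weighs only 11. Euler's formula turns this into a linear isoperimetric inequality. The whole argument is in Sections \ref{S-def} and \ref{S-hyp}.

\subsection*{The precise statement}
The theorem comes with additional information, all of which we recover. The terminology is recalled in Section \ref{S-def}.

\begin{theorem}[{\cite[Theorem 3.1]{BP}}]\label{precise}
There are two 2-dimensional Euclidean buildings with exactly one chamber missing, $(X_+,\G_+)$ and $(X_-,\G_-)$, with the following properties.
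\begin{enumerate}
\item $X_\pm$ is hyperbolic, and the action of $\G_\pm$ is free and vertex transitive.
\item Every vertex link of $X_\pm$ is the graph $G_6$ of \cite{BP}, a spherical building with three chambers missing.
\item Up to isomorphism, $(X_\pm,\G_\pm)$ has exactly one extension $(X'_\pm,\G'_\pm)$ of type $\tilde A_2$. The action of $\G'_\pm$ is free and vertex transitive.
\item $X'_+$ is not isometric to $X'_-$.
\end{enumerate}
\end{theorem}

\subsection*{Earlier work}
The only previous proof we know of is that of \cite{BP}, and our two examples are taken from there (see Remark \ref{R-labels}). In \cite{BP} the lozenges come first. Their link is recognized by inspection, and flats are excluded by following the flat strips along a family of geodesics. The building is then obtained from a general criterion involving an ``extension invariant''. Finally the two buildings are told apart through Tits' classification of the spheres of radius 2 \cite{tits-sphere,toulouse}, by a computation which is not displayed.

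We start instead from the building, given by a triangle presentation in the sense of \cite{CMSZ}. One sign in this presentation switches between the two examples, and one table describes both links. Assertions (2), (3) and (4) are all read from this table. We need neither flats, nor the extension invariant, nor any classification.

The use of weights is the classical test of Gersten \cite{gersten} and Pride \cite{pride}; see \cite[Section 5]{AW} for a recent account. Our contribution is to notice that it applies here, and we include the few lines of its proof. In (4) we keep the idea of looking at radius 2, where Tits' two types are to be expected, but we define and compute a parity directly.

Besides standard facts on van Kampen diagrams and hyperbolic groups, the proof uses one theorem from the literature, which \cite{BP} uses as well. This is Tits' local criterion, stated below as Theorem \ref{tits}.

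\subsection*{The Haagerup property}
A separate result of \cite{BP} is that the group
\[
\Lambda=\langle x,y,z,t\mid xyz,\ xzy,\ xt^{-1}yt^{-1}zt^{-1}\rangle
\]
has the Haagerup property. It is proved there by constructing walls. Section \ref{S-haag}, which is independent of the rest, shortens that proof too, by showing that $\Lambda$ is free-by-$\ZI^2$.

\section{The definition of the two complexes}\label{S-def}

Actions are simplicial, and ``free'' means free on the geometric realization.

\begin{definition}[{\cite[Section 1]{BP}}]\label{D-ext}
Let $\G$ act freely and cocompactly on a simply connected simplicial complex $X$, and let $\Delta$ act freely and cocompactly on a Euclidean building $Y$. An \emph{extension} $(X,\G)\leadsto(Y,\Delta)$ with $n$ chambers missing is a simplicial map $\lambda\colon X\to Y$ such that
\begin{itemize}
\item[a)] $Y\setminus\lambda(X)$ is the union of $n$ distinct $\Delta$-orbits of open chambers;
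\item[b)] two points of $X$ lie in the same $\G$-orbit if and only if their images lie in the same $\Delta$-orbit.
\end{itemize}
One then calls $(X,\G)$ a \emph{Euclidean building with chambers missing}, their number being the least possible $n$. Two extensions are \emph{isomorphic} if they correspond under equivariant isomorphisms of the sources and of the targets.
\end{definition}

\begin{theorem}[Tits \cite{tits-local}; see also {\cite[Theorem 3.4]{CMSZ}}]\label{tits}
Consider the 2-complex of a finite presentation whose relators are positive words of length 3. If the link of its vertex is the incidence graph of a projective plane of order $q$, then its universal cover is a building of type $\tilde A_2$ and order $q$.
\end{theorem}

Fix a sign $\e=\pm1$, and let indices run over $\ZI/3\ZI$. Let $V'$ be the 2-complex of the presentation with seven generators $t,x_i,d_i$ and seven relators
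\[
A_i=t\,x_i\,d_i,\qquad B_i=x_{\e i}\,x_i\,d_{i+1},\qquad C=d_0\,d_1\,d_2 .
\]
Let $V$ be $V'$ without the open face $C$. Write $X',X$ for the universal covers of $V',V$, and $\G',\G$ for their fundamental groups. We add the subscript $\pm$ when the value of $\e$ matters.

\begin{lemma}\label{L-building}
$X'$ is a building of type $\tilde A_2$ and order 2.
\end{lemma}

\begin{proof}
Each generator $g$ gives two vertices in the link $H$ of $V'$. Call its initial end the \emph{point} $g$, and its terminal end the \emph{line} $[g]$. A cyclic subword $gh$ of a relator is a corner, which joins $[g]$ to $h$. Writing $m_j$ for the point $x_{\e j}$, we read off the points on each line:
\begin{equation}\label{table}
\begin{aligned}
{[t]}&=\{m_0,\ m_1,\ m_2\},\\
{[x_j]}&=\{d_j,\ d_{j+1},\ m_j\},\\
{[d_{j+1}]}&=\{t,\ m_j,\ d_{j+2}\}.
\end{aligned}
\end{equation}
Regard $d_0,d_1,d_2$ as a basis of $\F_2^3$, and put $m_j=d_j+d_{j+1}$ and $t=d_0+d_1+d_2$. Then \eqref{table} lists the seven triples of nonzero vectors with sum zero. So $H$ is the incidence graph of the Fano plane, and Theorem \ref{tits} applies.
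\end{proof}

The group $\G'$ acts freely on $X'$, with one orbit of vertices. The preimage of $V$ in $X'$ is the complement of one orbit of open chambers. It is a connected cover of $V$, so its universal cover is $X$. The resulting map $\lambda_0\colon X\to X'$ lifts the inclusion $V\subset V'$, and is therefore an extension with one chamber missing. The group $\G$ acts freely on $X$, again with one orbit of vertices.

The link $L$ of $X$ is $H$ minus the three edges from $[d_{j+1}]$ to $d_{j+2}$. For both signs it consists of the hexagon on the vertices $[x_j],d_j$ and two tripods, with legs $(t,[d_{j+1}],m_j)$ and $([t],m_j,[x_j])$. This is the graph called $G_6$ in \cite[Sections 2 and 3]{BP}. It has girth 6 and diameter more than 3, since $t$ and $d_0$ have no common neighbour. Thus $X$ is not a building, and exactly one chamber is missing. This proves (2) and, apart from hyperbolicity, (1).

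\section{Hyperbolicity}\label{S-hyp}

\begin{theorem}\label{T-hyp}
The group $\G$ and the space $X$ are hyperbolic.
\end{theorem}

In $V$, the edge $d_{i+1}$ lies only on $A_{i+1}$ and $B_i$. Erasing it merges these two triangles into a lozenge, and we obtain
\[
\G=\langle t,x_0,x_1,x_2\mid t\,x_{i+1}=x_{\e i}\,x_i,\ \ i\in\ZI/3\ZI\rangle .
\]
Give weights to the corners of the three lozenges as in Figure \ref{fig}. Each lozenge has total weight 11.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=latex]
\begin{scope}
\draw[->] (2,0) -- node[above right]{\small $t$} (1,1.5);
\draw[->] (1,1.5) -- node[above left]{\small $x_{i+1}$} (0,0);
\draw[->] (2,0) -- node[below right]{\small $x_{\e i}$} (1,-1.5);
\draw[->] (1,-1.5) -- node[below left]{\small $x_i$} (0,0);
\node at (1.65,0) {\small\bf 3};
\node at (1,1) {\small\bf 3};
\node at (1,-1) {\small\bf 1};
\node at (.35,0) {\small\bf 4};
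\end{scope}
\begin{scope}[xshift=4.6cm]
\coordinate[label=left:{\small $t$}] (P) at (0,.7);
\coordinate[label=left:{\small $[t]$}] (Q) at (0,-.7);
\coordinate[label=above:{\small $m_0$}] (M0) at (2,1.3);
\coordinate[label=above:{\small $m_1$}] (M1) at (2,0);
\coordinate[label=below:{\small $m_2$}] (M2) at (2,-1.3);
\coordinate[label=right:{\small $[x_0]$}] (N0) at (5.2,1.3);
\coordinate[label=above left:{\small $[x_1]$}] (N1) at (3.9,0);
\coordinate[label=right:{\small $[x_2]$}] (N2) at (5.2,-1.3);
\foreach \j in {0,1,2}{
\draw (P)--(M\j)--(Q);
\draw[dashed] (M\j)--(N\j);}
\draw[very thick] (N0)--(N1)--(N2)--cycle;
\foreach \v in {P,Q,M0,M1,M2,N0,N1,N2} \fill (\v) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{A lozenge and the link $K$. Thin, dashed and thick edges of $K$ have weights 3, 1 and 4.}\label{fig}
\end{figure}

\begin{lemma}\label{L-cycles}
Every cycle in the link $K$ of this presentation has weight at least 12.
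\end{lemma}

\begin{proof}
The corners of weight 3 join $t$ to $x_{\e i}$ and $[t]$ to $x_{i+1}$, so they form a complete bipartite graph $K_{2,3}$. Those of weight 4 join $[x_{i+1}]$ to $[x_i]$ and form a triangle. Those of weight 1 match the three points $m_j$ of $K_{2,3}$ with the three vertices $[x_j]$ of the triangle.

A cycle inside $K_{2,3}$ weighs $4\cdot3$, and the triangle weighs $3\cdot4$. Any other cycle uses two edges of the matching, at least two edges of $K_{2,3}$, and at least one edge of the triangle. It weighs at least $2\cdot1+2\cdot3+4=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-hyp}]
Take a word of length $n\geq1$ which is trivial in $\G$, and a van Kampen diagram for it with the least possible number $F$ of lozenges. The diagram is reduced, so the corners around an interior vertex trace a closed path without backtracking in $K$. Such a path contains a cycle. If there are $I$ interior vertices, Lemma \ref{L-cycles} gives
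\[
12\,I\leq 11\,F .
\]
The diagram has $(4F+n)/2$ edges and at most $I+n$ vertices. By Euler's formula,
\[
1\leq (I+n)-\frac{4F+n}{2}+F=I-F+\frac n2\leq\frac n2-\frac F{12}.
\]
Hence $F\leq 6n$. A finitely presented group with a linear isoperimetric inequality is hyperbolic \cite[III.H.2]{BH}, and $X$ is quasi-isometric to $\G$ \cite[I.8.19]{BH}.
\end{proof}

This completes the proof of Theorem \ref{main}, and of assertion (1).

\begin{remark}
Here is where the weights come from. In units of $\pi/6$, the Euclidean angles of a lozenge are $4,2,2,4$, the first two being those at the ends of $t$. Replace these two by their average. The cycles in $K_{2,3}$ keep the weight 12, while those which cross the matching now weigh at least 14. This leaves room to lower the third angle from 2 to 1.
\end{remark}

\begin{remark}\label{R-labels}
Renaming $t,x_2,x_1,x_0$ as $1,2,3,4$ turns $V_-$ and $V_+$ into the complexes $V_6^0$ and $V_6^3$ of \cite[Section 3]{BP}. The proof of \cite[Theorem 3.1]{BP} pairs $V_6^0$ with a third complex $V_6^1$. It has the same weighted link $K$, so the argument above shows that its fundamental group is hyperbolic too.
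\end{remark}

\section{Uniqueness of the extension}\label{S-unique}

We now prove assertion (3).

\begin{lemma}
Every extension $\lambda\colon(X,\G)\leadsto(Y,\Delta)$ of type $\tilde A_2$ is isomorphic to $\lambda_0$.
\end{lemma}

\begin{proof}
By Definition \ref{D-ext}, $\lambda$ induces an embedding of $V$ into $W=Y/\Delta$ whose complement is a union of open triangles. The link $M$ of $W$ thus contains $L$ and has the same vertices. It is bipartite of girth 6 and diameter 3. As $L$ is connected, its bipartition is the one into points and lines. So any two points lie on exactly one line of $M$.

Consider the line of $M$ through $t$ and $d_{j+2}$. Like every line in \eqref{table}, it contains some $m_k$. Since it contains $t$ and $m_k$, it is $[d_{k+1}]$. The points $d_k$ and $d_{k+1}$ are already joined to $m_k$ by $[x_k]$, so $d_{j+2}=d_{k+2}$, that is, $k=j$. Hence $M$ contains the three deleted edges, and $M\supset H$. Any further edge would close up a cycle of length at most 4, because $H$ has diameter 3. So $M=H$.

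Therefore $W\setminus V$ is one triangle, with corners $d_0d_1$, $d_1d_2$, $d_2d_0$, and the identity of $V$ extends to an isomorphism $V'\to W$. Its lifts $\theta\colon X'\to Y$ are equivariant isomorphisms. Choose $\theta$ so that $\theta\lambda_0$ and $\lambda$ agree at one point. As they lift the same map $X\to W$, they agree everywhere.
\end{proof}

\section{The parity of a vertex}\label{S-parity}

It remains to prove (4). Let $v$ be a vertex in a building of type $\tilde A_2$ and order 2. If $c$ is a chamber containing $v$, the side of $c$ opposite $v$ lies in two other chambers. Choose one of them and call it $c^*$.

Let $p$ be a neighbour of $v$. View $v$ as a vertex of the link $\Lk(p)$, whose edges are the chambers containing $p$, and choose a vertex $w$ opposite $v$ in this link. There are three paths of length 3 from $v$ to $w$, one beginning with each edge $c$ at $v$. Let $n(p)$ be the number of those in which the first edge $c$ is followed by $c^*$.

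\begin{definition}
The \emph{parity} of $v$ is $\prt(v)=\sum_p n(p)\bmod 2$, where $p$ runs over the 14 neighbours of $v$.
\end{definition}

\begin{lemma}\label{L-parity}
The parity does not depend on the choices made.
\end{lemma}

\begin{proof}
Think of $v$ as a point of the plane $\Lk(p)$. Then $w$ is a line missing $v$, and the three paths are $(v,\ell,\ell\cap w,w)$ for the three lines $\ell$ through $v$. Another line $w'$ missing $v$ meets $w$ in one point, which lies on exactly one $\ell$. So replacing $w$ by $w'$ switches the second edge in exactly two paths, and $n(p)\bmod 2$ is unchanged.

Switching $c^*$ for one chamber $c=\{v,p,p'\}$ changes $n(p)$ and $n(p')$ by $\pm1$ each, and affects no other term.
\end{proof}

\begin{lemma}
The vertices of $X'_+$ and those of $X'_-$ have opposite parities.
\end{lemma}

\begin{proof}
Each generator occurs three times in the relators. Order its occurrences cyclically, as follows:
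\begin{itemize}
\item for $t$: in $A_0$, in $A_1$, in $A_2$;
\item for $x_j$: in some $A_i$, as first letter of some $B_i$, as second letter of some $B_i$;
\item for $d_j$: in some $A_i$, in some $B_i$, in $C$.
\end{itemize}
This gives a cyclic order on the chambers around each edge of $X'$. Take $c^*$ to be the successor of $c$ around its side opposite $v$. We also get a cyclic order on the edges at each vertex of $H$. Listing edges by their other endpoint, these orders are
\[
\begin{array}{rl@{\qquad\quad}rl}
{[t]}:&(m_0,\,m_\e,\,m_{2\e}) & t:&([d_0],\,[d_1],\,[d_2])\\[2pt]
{[x_j]}:&(d_j,\,m_j,\,d_{j+1}) & m_j:&([t],\,[d_{j+1}],\,[x_j])\\[2pt]
{[d_j]}:&(t,\,m_{j-1},\,d_{j+1}) & d_j:&([x_j],\,[x_{j-1}],\,[d_{j-1}]).
\end{array}
\]

The covering $X'\to V'$ identifies every $\Lk(p)$ with $H$. As $p$ runs over the neighbours of $v$, the vertex of $H$ representing $v$ runs once over all the vertices of $H$. Hence, for every $v$,
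\[
\prt(v)=\sum_{u\in H}n_u \bmod 2,
\]
where $n_u$ counts the paths of length 3 from $u$ to a chosen opposite vertex whose second edge is the successor of the first. This expression involves only $H$ and its cyclic orders. Reversing the order at one vertex changes $n_u$ by $\pm1$ for its three neighbours $u$ and for no other $u$, so it changes the parity.

Now the graph \eqref{table} does not depend on $\e$, and changing $\e$ reverses the order at the single vertex $[t]$.
\end{proof}

An isometry $X'_+\to X'_-$ would be simplicial: in a thick building the 1-skeleton is the set where the space is not a surface, and the vertices are its branch points. It would then preserve parities by Lemma \ref{L-parity}, which is impossible. This proves (4), and Theorem \ref{precise} follows.

\section{The Haagerup property}\label{S-haag}

The following strengthens \cite[Theorem 7.1]{BP}. The method is the usual Reidemeister--Schreier rewriting.

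\begin{theorem}
The group $\Lambda$ is a semidirect product $N\rtimes\ZI^2$ with $N$ free. In particular it has the Haagerup property.
\end{theorem}

\begin{proof}
The first two relators say that $z=(xy)^{-1}$ and that $x$ and $y$ commute. So $\Lambda$ is the quotient of $\ZI^2*\langle t\rangle$ by the third relator, and killing $t$ defines a retraction $\Lambda\to\ZI^2$. Let $N$ be its kernel.

The kernel of $\ZI^2*\langle t\rangle\to\ZI^2$ is free on the elements $s_{m,n}=x^my^n\,t^{-1}(x^my^n)^{-1}$, and the third relator equals $s_{1,0}\,s_{1,1}\,s_{0,0}$. Hence $N$ is presented by the generators $s_{m,n}$ and the relators
\[
r_{m,n}=s_{m+1,n}\;s_{m+1,n+1}\;s_{m,n}\qquad(m,n\in\ZI).
\]
Keep the generators $s_{m,0}$ for $m\in\ZI$ and $s_{0,n}$ for $n<0$, and eliminate the others row by row. For $n=0,1,\ldots$, use $r_{m,n}$ to eliminate $s_{m+1,n+1}$. For $n=-1,-2,\ldots$, work outwards from $s_{0,n}$, using $r_{m,n}$ to eliminate $s_{m+1,n}$ if $m\geq0$ and $s_{m,n}$ if $m<0$. Each relator is used exactly once, to express a new generator in terms of earlier ones. So $N$ is free on the generators we kept.

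Countable free groups have the Haagerup property. So does any countable group with a normal subgroup which has it and whose quotient is amenable \cite[Sections 1.2 and 6.1]{CCJJV}.
\end{proof}

\end{document}
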